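\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sW}{\mathsf W}
\newcommand{\sV}{\mathsf V}
\newcommand{\sU}{\mathsf U}
\newcommand{\e}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Ample stable rank two bundles on projective three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Chern classes of all ample stable rank two bundles on $\PP^3$. Apart from $(4,5)$, they are exactly the pairs $(c_1,c_2)$ with $c_1\geq 6$, $c_1c_2$ even, and $c_1^2/4<c_2<c_1^2/2$. Thus for $c_1\geq6$ the Fulton--Lazarsfeld inequality is the only numerical obstruction to ampleness. We also solve the corresponding problem for nef bundles and determine which twists of instantons can be ample.
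\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chern classes of an ample bundle satisfy the inequalities of Fulton and Lazarsfeld \cite{FL}. It is much harder to decide which solutions of these inequalities occur. Ampleness is usually proved with global sections, and near the boundary of the permitted region the Euler characteristic is very negative.

On $\PP^2$, Gieseker \cite{Gieseker} constructed ample bundles without sections, and Le Potier \cite{LePotier} studied the stable rank two case. Huizenga and Kopper \cite{HK} ask for the Chern characters of ample stable bundles on minimal rational surfaces. They find them when the general bundle is globally generated, and also after passing to a large multiple of the character. On $\PP^3$, the classifications we know of concern globally generated or nef bundles with small $c_1$; see \cite{ACM,CE,Ohno}. We answer the rank two question on $\PP^3$ completely.

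\begin{question}
For which $(c_1,c_2)$ is there an ample stable rank two bundle on $\PP^3$?
\end{question}

\subsection{Obstructions to ampleness}
Stable rank two bundles on $\PP^3$ satisfy $c_1c_2\equiv0 \pmod 2$ and $c_1^2<4c_2$; see \cite{Hartshorne}. For an ample bundle the top Segre number is positive:
\begin{equation}\label{FL}\tag{$\ast$}
c_1(c_1^2-2c_2)>0.
\end{equation}
When $c_1\leq5$, jumping lines exclude six further pairs (Proposition \ref{prop:obstruction}).

\subsection{The classification}
Our main theorem says that there are no other obstructions.

\begin{theorem}\label{thm:main}
There is an ample stable rank two bundle on $\PP^3$ with Chern classes $(c_1,c_2)$ if and only if either $(c_1,c_2)=(4,5)$ or
\[
c_1\geq6,\qquad c_1c_2\equiv0\pmod2,\qquad \frac{c_1^2}4<c_2<\frac{c_1^2}2.
\]
\end{theorem}

An \emph{instanton of charge $n$} is a stable rank two bundle $E$ with $c_1=0$, $c_2=n$ and $H^1(E(-2))=0$.

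\begin{corollary}\label{cor:instanton}
Let $n\geq2$. There is an instanton $E$ of charge $n$ with $E(k)$ ample if and only if $k\geq3$ and $k^2>n$.
\end{corollary}

\begin{example}
An instanton has $\chi(E(k))=(k+2)\left(\frac13(k+1)(k+3)-n\right)$. For large $k$, this is negative for about two thirds of the charges in the corollary. For instance, there is an instanton of charge $99$ with $E(10)$ ample, although $\chi(E(k))<0$ for $0\leq k\leq15$.
\end{example}

\begin{theorem}\label{thm:nef}
There is a nef stable rank two bundle on $\PP^3$ with Chern classes $(c_1,c_2)$ if and only if $c_1>0$, $c_1c_2$ is even, $c_1^2/4<c_2\leq c_1^2/2$, and $(c_1,c_2)\neq(3,4)$.
\end{theorem}

\subsection{Degenerations}
We modify a split bundle along disjoint lines or conics, prove that the resulting sheaf is ample, and deform it to a bundle. To prove positivity we degenerate $\PP^3$ itself. In toric terms, we cut a tetrahedron into layers, the layers into rods, and the rods into cubes. The curves can be distributed so that no volume is lost, which reduces nefness to six small cases. The degenerate sheaves are only nef. We obtain ampleness by showing that their subvarieties of degree zero do not match up across the double locus.

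Several ingredients come from earlier work. Elementary modifications along rational curves and their smoothings to instantons are studied by Jardim, Maican, Markushevich and Tikhomirov \cite{JMT,JMaT}. Degenerating the ambient variety is the method of Ciliberto and Miranda \cite{CM} and Biran \cite{Biran} for blowups at points. Specializing curves into surfaces is the Horace method of Hartshorne and Hirschowitz \cite{HH}. Placing points on a complete intersection curve goes back to Nagata; compare K\"uchle \cite{Kuchle}. Our jumping line argument is in the spirit of \cite{LePotier} and \cite[\S3]{HK}.

\subsection*{Structure of the paper}
The sheaves and their degenerations are set up in \S\ref{sec:prelim}, and \S\ref{sec:obstruction} proves necessity. Nefness is proved in \S\ref{sec:nef}. We study subvarieties of degree zero in the small cases in \S\ref{sec:null}, and finish the proofs in \S\ref{sec:ample}.

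\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$. Stability means slope stability, and $\PP(E)$ parameterizes quotients. \emph{Very general} means generic over the field generated by $\Qb$ and the data already chosen.

\subsection{Null subvarieties}
Let $\xi$ be a nef class on a projective variety. An irreducible subvariety $Z$ of positive dimension is \emph{null} if $\xi^{\dim Z}\cdot Z=0$, that is, if $\xi|_Z$ is not big. We use the following standard facts freely; see \cite{PAG}.

The class $\xi$ is ample exactly when there are no null subvarieties. A variety swept out by null subvarieties is null. Hence there are at most countably many maximal null subvarieties, all defined over the algebraic closure of a field of definition. Ampleness is open in families, and nefness passes from one fiber to the very general fiber. If the special fiber is nef, the limit of a null subvariety is connected and has null components. Finally, a class represented by an effective divisor is nef if it is nef on each component of that divisor.

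\begin{lemma}\label{lem:limit}
In a one-parameter projective family, let $\mathcal B$ be an effective Cartier divisor. Let $Z$ be a subvariety of the geometric generic fiber disjoint from $\mathcal B$, with limit $Z_0$. Then $Z_0\cap\mathcal B$ is a union of components of $Z_0$. If $Z$ is a curve, every connected component of $Z_0\cap\mathcal B$ other than $Z_0$ contains a curve of negative $\mathcal B$-degree.
\end{lemma}
\begin{proof}
After base change, $\mathcal B$ cuts a Cartier divisor on the closure of $Z$, supported in the special fiber. This gives the first claim, which is local. The second is Zariski's lemma on a resolution of the closure.
\end{proof}

\begin{lemma}\label{lem:points}
Let $A$ be a globally generated line bundle on a smooth threefold with $A^3\geq m>0$. On the blowup at $m$ very general points, $A$ minus the exceptional divisors is nef. The same holds for very general points of an irreducible surface $S$ with $A^2\cdot S\geq m$.
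\end{lemma}
\begin{proof}
Specialize the points to the smooth irreducible base curve of a general pencil in $|A|$. Its strict transform is the base locus of the pencil on the blowup, and has degree $A^3-m\geq0$.
\end{proof}

\subsection{Configurations}
Let $F$ be a rank two bundle on a smooth projective threefold $X$. A \emph{marked curve} is a smooth rational curve $C\subset X$ with a line bundle quotient $F|_C\to\theta_C$, or equivalently a lift $\wt C\subset\PP(F)$. A \emph{configuration} is a finite set of marked curves which are disjoint in $X$. Put
\[
E=\ker\Big(F\to\bigoplus_C\theta_C\Big).
\]
Locally along $C$ we have $E\cong\OO\oplus I_C$, and there is an exact sequence
\begin{equation}\label{eq:EC}
0\to N_C^*\otimes\theta_C\to E|_C\to\det F|_C\otimes\theta_C^{-1}\to0.
\end{equation}

Let $Y$ be the blowup of $\PP(F)$ along the $\wt C$, with exceptional divisors $G_C$. The natural map $Y\to\PP(E)$ contracts the strict transform $R_C$ of each $\PP(F|_C)$ along its ruling, and is an isomorphism elsewhere. It pulls $\OO_{\PP(E)}(1)$ back to
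\[
\xi=\OO_{\PP(F)}(1)-\sum G_C.
\]
We have $\xi^3\cdot G_C=\deg E|_C$. If $S\subset X$ is a smooth surface meeting the curves transversally in $m$ points, then $\xi^3\cdot S=(c_1^2-c_2)(F|_S)-m$.

The configuration is \emph{nef} or \emph{ample} if $\OO_{\PP(E)}(1)$ is. Its null subvarieties are taken in $\PP(E)$ and identified with their strict transforms in $Y$ and $\PP(F)$. Such a subvariety \emph{meets} or \emph{misses} a subset of $X$ if its image in $X$ does. For a surface $S\subset X$, we write $\wt S\subset Y$ for the strict transform of its preimage.

With one auxiliary exception, $E|_C$ will be ample, so no null subvariety lies over a marked curve. It follows that $E$ is nef if it is globally generated away from the marked curves and finitely many points. It also follows that deleting a curve preserves nefness and ampleness. If both configurations are nef, a null subvariety of the smaller one is null for the larger one.

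\subsection{Four types of configurations}
Let $W=\PP(\OO_{\PP^2}\oplus\OO_{\PP^2}(1))$ be the blowup of $\PP^3$ at a point $p$. Let $B$ be the exceptional plane, $H$ the hyperplane class, and $h=H-B$. The \emph{fibers} of $W$ are the lines through $p$.

Let $V=\FF_1\times_{\PP^1}\FF_1$. Let $\phi$ be the class of a fiber over $\PP^1$, which we call a \emph{slice}. Let $H_1,H_2$ be the pullbacks of a line under the two maps to $\PP^2$, and let $D_k\in|H_k-\phi|$ be the preimages of the negative sections. Each $D_k$ is a copy of $\FF_1$. One also obtains $V$ by blowing up two points $p,p'\in\PP^3$ and flopping the line $pp'$. Thus
\[
V\setminus(D_1\cup D_2)=\PP^3\setminus pp'.
\]
A \emph{$k$-fiber} is a general fiber of the $k$th projection to $\FF_1$. It meets $D_{3-k}$ once and misses $D_k$. The $1$-fibers and $2$-fibers are lines through $p$ and $p'$, respectively.

Fix $\e\in\{0,1\}$, the parity of $c_1$. A \emph{horizontal curve} is a line if $\e=0$ and a smooth conic if $\e=1$, contained in $\PP^3$, in $W\setminus B$, or in $V\setminus(D_1\cup D_2)$. If $F$ restricts to $\OO(a+\e)\oplus\OO(a)$ on this open subset of $\PP^3$, we mark horizontal curves with $\theta=\OO(a+\e+1)|_C$. Fibers are marked with $\theta=\OO(1)$. Set
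\[
n_a=a^2-1\quad(\e=0),\qquad n_a=a(a+1)\quad(\e=1).
\]
We consider the following types, with $F=\OO(L+\e M)\oplus\OO(L)$.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&X&L&M&\text{horizontal degree}&\text{fibers}\\\hline
\sP_a,\ a\geq2&\PP^3&aH&H&n_a&0\\
\sW_j,\ j\geq1&W&H+jh&h&2j+1+\e&n_j\\
\sV_i,\ i\geq0&V&H_1+H_2+i\phi&\phi&2&2i+1+\e\text{ of each kind}
\end{array}
\]
Here the horizontal degree is the total degree of the horizontal curves. The fourth type $\sU$ consists of $U=(\PP^1)^3$, the bundle $F=\OO(1,1,1)^2$, and two lines in each of the three directions, marked with $\OO(1)$.

Each type has an irreducible parameter space, and its symbol also denotes the very general member. By \eqref{eq:EC}, every $E|_C$ is ample. Every $N_{\wt C}$ is globally generated. For a horizontal curve of degree $d$, it remains so after twisting down by $d$ points.

\subsection{Degenerations}

\begin{proposition}\label{prop:degeneration}
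There are degenerations
\[
\sP_{a+1}\rightsquigarrow\sP_a\cup\sW_a,\qquad
\sW_{j+1}\rightsquigarrow\sW_j\cup\sV_j,\qquad
\sV_{i+1}\rightsquigarrow\sV_i\cup\sU.
\]
The double locus $D$ is, respectively, a plane glued to $B$, a plane through $p$ glued to $D_1$, and a slice glued to a face of $U$. The two configurations cut out the same finite set $b\subset\PP(F|_D)$, and are otherwise very general and independent. If both are nef, so is the original.
\end{proposition}
\begin{proof}
For the first family, blow up $\PP^3\times\mathbb A^1$ at $(p,0)$ and twist the summands of $F$ by multiples of the exceptional divisor.

For the second, degenerate $\PP^2$ to $\PP^2\cup\FF_1$ in the same way and take $\PP(\OO\oplus\mathcal M)$, where $\mathcal M$ restricts to $(h,\phi)$. Then $H$ extends as $(H,H_2)$, the class $h$ extends as either $(h,\phi)$ or $(0,H_1)$, and $B$ degenerates to $B\cup D_2$.

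For the third, degenerate $\PP^1$ to two lines and take the fiber square of $\PP(\OO\oplus\mathcal M)$, where $\mathcal M$ has degrees $(1,0)$. Each $D_k$ degenerates to the union of $D_k$ and a face of $U$.

In all cases the total space is smooth, and $F$ extends with the required restrictions. The horizontal marked curves of the first piece meet $\PP(F|_D)$ in general points. At these points attach, respectively, the fibers of $\sW_a$, the $2$-fibers of $\sV_j$, or the two lines of $\sU$ transverse to $D$. The table shows that the numbers agree.

We obtain disjoint trees of rational curves whose normal bundles in the central fiber are globally generated on each component. They have no $H^1$, so the relative Hilbert scheme is smooth over the base. The smoothings have the classes required by the table. Near a node the total space has coordinates $(v,w,x,y)$, with parameter $vw$, and the kernel sheaf is $\OO\oplus(x,y)$. So it restricts to the given sheaf on each piece.
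\end{proof}

By smoothness, we may take the generic member of the family to be very general. We may also permute its curves of a given kind, and so prescribe which of them go to which piece. Both pieces are Cartier divisors in the total space, which gives the following.

\medskip\noindent\textbf{Matching principle.} \emph{If the limit of a subvariety contains a point $z$ over $D$, then it has a component through $z$ in each piece.}

\subsection{Smoothing}

\begin{proposition}\label{prop:smoothing}
Let $E$ be the sheaf of a nonempty subconfiguration of $\sP_a$ of total degree $n$. Then $E$ deforms to a stable bundle with $c_1=2a+\e$ and $c_2=a(a+\e)+n$. If $\e=0$, this bundle is a twist of an instanton.
\end{proposition}
\begin{proof}
The markings satisfy $\theta_C^2\cong\det N_C\otimes\det F|_C$. Hence $\mathcal End(F)/\mathcal End(E)=\bigoplus\det N_C$, and $H^2(\mathcal End(E))=0$. Along $C$, the sheaf $\mathcal Ext^1(E,E)$ equals $E|_C\otimes\det N_C\otimes\theta_C^{-1}$. By \eqref{eq:EC}, this is an extension of $\OO_C$ by $N_C$. So it has no $H^1$, and it has a section mapping to $1\in\OO_C$.

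Therefore $\Ext^2(E,E)=0$, and these sections are induced by a one-parameter deformation $E_t$. Locally $E$ is the cokernel of $(x,y,0):\OO\to\OO^3$. In the deformation, the last entry becomes $t$ times a unit. Thus $E_t$ is locally free for general $t$.

The defining sequence gives $H^0(E(-a-\e))=0$, and $H^1(E(-a-2))=0$ when $\e=0$. Both vanishings pass to $E_t$, and the first is stability.
\end{proof}

\section{Obstructions to ampleness}\label{sec:obstruction}

\begin{proposition}\label{prop:obstruction}
An ample stable rank two bundle $E$ on $\PP^3$ with $c_1\leq5$ has $(c_1,c_2)=(4,5)$.
\end{proposition}
\begin{proof}
Stability, parity and \eqref{FL} leave the pairs $(3,4)$, $(4,4+m)$ and $(5,6+2m)$, with $m=1,2,3$. Twisting reduces $(3,4)$ to $(5,8)$.

For every line $\ell$ we have $H^1(E(-2)|_\ell)=0$. So the spaces $H^0(E(-2)|_\ell)$ form a bundle $\Phi$ of rank $c_1-2$ on the Grassmannian of lines. Let $\mathcal Q$ be the bundle with fibers $H^0(\OO_\ell(1))$, with Chern classes $x,y$. Then $x^3=2xy$ and $x^2y=y^2=1$.

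If $c_1=4$, then $[E(-2)]=2-m[\OO_\ell(1)]$ in $K$-theory. Hence
\[
c(\Phi)=c(\mathcal Q)^{-m},\qquad c_3(\Phi)=-2\tbinom{m+1}3xy.
\]
Since $\Phi$ has rank two, $m=1$.

If $c_1=5$, then $[E(-2)]=[\OO(1)]+1-m[\OO(2)|_C]$ for a conic $C$. Hence
\[
c(\Phi)=\frac{c(\mathcal Q)^{m+1}}{c(\Sym^2\mathcal Q)^m}=\frac{(1+x+y)^{m+1}}{(1+x)^m(1+2x+4y)^m}.
\]
For $m=1,2,3$ this gives $c_4(\Phi)=1,15,86$. This is impossible in rank three.
\end{proof}

\section{Nef configurations}\label{sec:nef}

\begin{theorem}\label{thm:nefconfig}
The configurations $\sU$, $\sV_i$, $\sW_j$ and $\sP_a$ are nef.
\end{theorem}

By Proposition \ref{prop:degeneration}, it suffices to treat $\sU$, $\sV_0$, $\sW_1$ and $\sP_2$. When the summands of $F$ agree, we write $u$ both for a coordinate on the second factor of $\PP(F)=X\times\PP^1$ and for the class of its level sets.

\subsection{The cube}

\begin{lemma}
The configuration $\sU$ is nef.
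\end{lemma}
\begin{proof}
Use coordinates $x,y,z$, and let $\alpha,\beta$ be general M\"obius functions of $z$. Mark the $x$-lines $(y,\alpha)=(0,\infty),(\infty,0)$ by the first summand of $F$. Mark the $y$-lines $(x,\beta)=(0,\infty),(\infty,0)$ by the second. After clearing denominators, the sections satisfying these conditions are the pairs
\[
A\in\langle1,x\rangle\cdot\langle1,y\alpha\rangle,\qquad A'\in\langle1,y\rangle\cdot\langle1,x\beta\rangle.
\]
Neither system has base points off the four lines. Let $C_i=\{x=x_i,\ y=y_i\}$, $i=1,2$, be general $z$-lines. Each system restricts isomorphically to $H^0(\OO_{C_1}(1))\oplus H^0(\OO_{C_2}(1))$. Mark $C_i$ by the condition $A=t_iA'$.

At a point off the four lines, evaluation of $A$ and $A'$ gives nonzero functionals $(a_1,a_2)$ and $(a_1',a_2')$ on this direct sum. The sheaf $E$ is generated there if $(t_1a_1,t_2a_2)$ and $(a'_1,a'_2)$ are independent. Up to units, $a_1$ is $x-x_2$ times evaluation at $\alpha^{-1}(y\alpha(z)/y_1)$, and $a_1'$ is $y-y_2$ times evaluation at $\beta^{-1}(x\beta(z)/x_1)$. So $a_1\wedge a_1'$ vanishes on
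\[
\{x=x_2\}\cup\{y=y_2\}\cup\{\alpha^{-1}(y\alpha(z)/y_1)=\beta^{-1}(x\beta(z)/x_1)\}.
\]
The last surface contains neither $\{x=x_1\}$ nor $\{y=y_1\}$, and has no fixed component as $(x_1,y_1)$ varies. Thus $a_1\wedge a_1'=a_2\wedge a_2'=0$ defines a set of dimension at most one, independent of the $t_i$.

At a given point of this set, the functionals are independent for general $t_i$ unless $a_i=a_i'=0$ for some $i$. That happens only on $C_1\cup C_2$. So $E$ is generated away from the six lines and a finite set.
\end{proof}

\subsection{Even first Chern class}

\begin{lemma}\label{lem:even}
If $\e=0$, then $\sV_0$ is nef. So is $\sW_1$, even after adding one very general fiber.
\end{lemma}
\begin{proof}
Over $D_k$ we have $\OO(H_{3-k})^2$ modified at one point, which is nef by Lemma \ref{lem:points}. So we may work on $\PP^3\setminus pp'$.

Mark the fibers $\ell\ni p$ and $\ell'\ni p'$ by the two summands. Sections satisfying these conditions are pairs of quadrics $A\supset\ell\cup p'$ and $A'\supset\ell'\cup p$. Let $L_1,L_2$ be the horizontal lines. The quadric $Q$ through $\ell,L_1,L_2$ misses $p'$, so the space of all $A$ restricts isomorphically to $H^0(\OO_{L_1\cup L_2}(2))$. The same holds for $A'$. The remaining markings require
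\[
(A,A')|_{L_i}=\gamma_i\cdot(\beta_i,\beta_i'),
\]
where $\beta_i,\beta_i'$ are given general linear forms and $\gamma_i$ is any linear form. Thus $H^0(E)$ is the four-dimensional space of $\gamma=(\gamma_1,\gamma_2)$.

Fix a point $v$ off the marked lines. As the markings vary, the functionals $\gamma\mapsto A(v)$ and $\gamma\mapsto A'(v)$ range independently over linear spaces $J,J'$. They are dependent in codimension at least
\[
c(v)=\min\{\dim J,\ \dim J',\ \dim(J+J')-1\}.
\]
Write $J=J_1\oplus J_2$ according to the two lines. If $\dim J_1<2$, there is a point of $L_1$ such that every quadric through it, $\ell$, $L_2$ and $p'$ contains $v$. Quadrics through $\ell\cup L_2$ define the map to $\PP^1\times\PP^1$ given by the two pencils of planes. It follows that $\dim J=4$ outside the surface
\[
S=Q\cup\langle p',\ell\rangle\cup\langle p',L_1\rangle\cup\langle p',L_2\rangle.
\]
Likewise, $J_1=0$ only on the line through $p'$ meeting $\ell$ and $L_2$. So $\dim J\geq2$ off two lines through $p'$, and $\dim J\geq1$ always.

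The corresponding surface and lines for $J'$ share no component with these. Hence $\{v:c(v)\leq c\}$ has dimension at most $c$ for every $c$. For general markings, $E$ therefore fails to be generated at only finitely many $v$. So $\sV_0$ is nef.

The second construction of Proposition \ref{prop:degeneration} degenerates $\sW_1$ with an added fiber into $\sV_0$ and the pullback to $W$ of $\ker(\OO(1)^2\to\OO_\ell(2))$. This auxiliary sheaf is generated off the line $\ell$, and is nef on $\ell$ by \eqref{eq:EC}. So it is nef.
\end{proof}

\begin{lemma}\label{lem:P2even}
If $\e=0$, then $\sP_2$ is nef. Its null subvarieties lie in four surfaces, swept out by the following curves.
\begin{enumerate}
\item For each pair $L_i,L_j$ of marked lines, the lines joining points with the same value of $u$, lifted with $u$ constant.
\item The lines meeting all three $L_i$, lifted by the M\"obius function taking the three marked values.
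\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=\PP^1_s\times\PP^1_w$ be the quadric containing the lines $L_i=\{w=w_i\}$. Then $\xi\equiv\wt Q+u$. Let the bilinear form $g_i(s,u)$ define $\wt L_i$. The $g_i$ have no common zero.

A level set of $u$ is $\PP^3$ blown up at three noncollinear points. On it $\xi$ is globally generated and contracts only the lines in (1). On $Q\times\PP^1$, the three forms $(w-w_j)(w-w_k)g_i$ cut out the marked curves. So $\xi|_{\wt Q}$ is the sum of a base point free class and the class of $\{s=\text{const}\}$. For fixed $s$, the nonvertical contracted curves lie in the $(1,1)$-curve through the three marked points.

Thus $\xi$ is nef. A null subvariety $Z\not\subset\wt Q$ has $\xi^{\dim Z-1}\cdot u\cdot Z=0$, so it is swept out by null subvarieties of level sets of $u$. The description follows.
\end{proof}

\subsection{Odd first Chern class}
Now let $\e=1$. Let $T_0\subset Y$ be the strict transform of the section of $\PP(F)$ given by the quotient $\OO(L)$.

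Let $C=\{Q=0\}$ be a conic in a plane $\Pi$, and let $F'$ be the kernel of a general map $(\ell,q):\OO_\Pi(3)\oplus\OO_\Pi(2)\to\OO(4)|_C$.

\begin{lemma}\label{lem:plane}
The bundle $\OO_{\PP(F')}(1)$ is globally generated of degree $5$. It defines an embedding away from one contracted curve, the \emph{special line}, given by the quotient $\OO(2)$ over $\{\ell=0\}$. After blowing up four very general points and subtracting the exceptional divisors, it is nef of degree $1$ and has no null surfaces.
\end{lemma}
\begin{proof}
The Koszul complex of $(\ell,q,Q)$ gives
\[
0\to\OO(-1)\to\OO(1)^2\oplus\OO\to F'\to0,
\]
which proves the first two claims. The base curve $\Gamma$ of a general pencil is elliptic by adjunction. Specialize the points to very general points $p_i\in\Gamma$. The class is then nef, and has degree $1$ on the strict transform of $\Gamma$.

Intersecting with a member of the pencil shows that a null surface cannot contain this curve. So it is disjoint from it. If the surface has multiplicities $m_i$ at the $p_i$, then $\OO_\Gamma(\sum m_ip_i)$ comes from the countable group $\operatorname{Pic}\PP(F')$. Thus all $m_i=0$, and the surface is contracted on $\PP(F')$. This is impossible.
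\end{proof}

Let $\Pi$ be the plane of a marked conic $C$ in $\sP_2$ or $\sW_1$. The other curves meet $\Pi$ in four points, and $\wt\Pi$ maps to the blowup in the lemma by contracting $R_C$. Thus $\xi$ is nef of degree $1$ on $\wt\Pi$, and $R_C$ is its only null surface.

\begin{lemma}\label{lem:odd}
If $\e=1$, then $\sP_2$, $\sW_1$ and $\sV_0$ are nef. In $\sW_1$, let $q$ be a very general point of $T_0$ over the line in $B$ joining the two fibers. Then $\xi-G_q$ is nef on the blowup at $q$, where $G_q$ is the exceptional divisor.
\end{lemma}
\begin{proof}
\emph{Case 1: $\sP_2$.} Let $\Pi_i$ be the planes of the conics. Then
\begin{equation}\label{eq:three}
\xi\equiv T_0+\wt\Pi_1+\wt\Pi_2+\wt\Pi_3.
\end{equation}
On $T_0$, the class $\xi$ is that of quadrics through six general points of $\PP^3$, two on each conic. This is globally generated. The other components are covered by Lemma \ref{lem:plane}.

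\emph{Case 2: $\sW_1$.} Let $T\subset\PP(F)$ be defined by a general section $(q_2,q_1)$ of $F(-H)=\OO(2h)\oplus\OO(h)$. It is the blowup of $W$ along the two fibers $f_3,f_4$ where $q_2=q_1=0$. Specialize the markings of the fibers $f_1,f_2$ and of the conic $C_2$ so that their lifts lie in $T$. Take $q\in T$. Then
\begin{equation}\label{eq:two}
\xi\equiv\wt T+\wt\Pi_1.
\end{equation}
The four marked points over $\Pi_1$ are still general, so Lemma \ref{lem:plane} applies to $\wt\Pi_1$.

The curve $\wt C_1$ meets $T$ over six points of $C_1$. These are general, because $q_2,q_1$ generate all binary sextics on $C_1$. In multiplicity notation, $\xi-G_q$ restricts on the strict transform of $T$ to
\[
H+3h-f_1-f_2-f_3-f_4-C_2-(\text{six points of }C_1)-q.
\]
Here $q\in B$ is the intersection of the lines $f_1f_2$ and $f_3f_4$. To prove that this class is nef, specialize $f_3,f_4$ to the cone over $C_1$. The class is then the sum of three surfaces.

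The first is $\Pi_2$, on which it restricts to conics through four general points. The second is the plane of $f_1,f_2$, on which it restricts to conics through $p$, the tangent direction $q$, and two points of $C_2$. Both pencils are nef. The third is the cone, on which it restricts to the strict transform of $C_1$ plus those of the four rulings meeting $C_2$. Its degree is $2+4-6=0$ on $C_1$ and $1-1=0$ on these rulings.

So $\xi-G_q$ is nef, and hence so is $\xi$. All three restrictions have square zero, so $\xi^3\cdot\wt T=1$.

\emph{Case 3: $\sV_0$.} The plane of the conic $C$ gives a divisor $\Pi\equiv H_1+H_2-\phi$. It is $\PP^2$ blown up at its intersection with $pp'$. Let $T\cong V$ be defined by a general section of $F(-\Pi)=\OO(2\phi)\oplus\OO(\phi)$. Specialize the lifts of the four fibers into $T$, so that $\xi\equiv\wt T+\wt\Pi$. We have $\OO(1)|_T=H_1+H_2+2\phi$, and $\wt C$ again meets $T$ over six general points of $C$.

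Before the four points on the fibers are blown up, the class on $\wt\Pi$ comes from projecting $\PP(F')$ from a point off the special line. So it is globally generated of degree $4$. The four points are general on the surface cut out by $T$, which has degree $12-6=6$. Lemma \ref{lem:points} shows that $\xi|_{\wt\Pi}$ is nef.

On $T$, let $S_k\in|H_k+\phi|$ be general among the divisors containing both $k$-fibers. Each meets $C$ in four points. Specialize three of the six points to each $S_k$, so that $\xi|_{\wt T}$ is the sum of their strict transforms. The other projection identifies $S_k$ with the blowup of $\PP^2$ at a point $o$. There $\xi$ is the class of cubics double at $o$ and passing through the three points of $C$ and two general points. It is represented by the smooth conic through $o$ and the first four points, plus the line through $o$ and the fifth. It has degree zero on both curves, so it is nef.
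\end{proof}

This proves Theorem \ref{thm:nefconfig}.

\section{Null subvarieties of small configurations}\label{sec:null}

\subsection{Dimension bounds}

\begin{lemma}\label{lem:faces}
\begin{enumerate}
\item $\sW_j$ has no null subvariety over $B$ unless $j=\e=1$. In that case the only one is the curve $\Lambda$ through the two marked points given by a quotient $\OO(2)$ on the line joining them.
\item For $i\geq1$, the null subvarieties of $\sV_i$ over $D_k$ are finitely many curves lying over distinct rulings.
\item The null subvarieties of $\sU$ over a general face are curves.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $j\geq2$, Lemma \ref{lem:points} shows that $\xi-h$ is nef over $B$, since
\[
3(j-1)^2\geq j^2-1,\qquad 3j^2-3j+1\geq j(j+1).
\]
So $\xi$ is ample there. If $j=1$ and $\e=0$, there are no marked points. If $j=\e=1$, then $\PP(F|_B)$ is the blowup of $\PP^3$ at a point. The class $\xi$ is the sum of two base point free systems: planes in $\PP^3$ through one marked point, and lines in $B$ through the other. Exchanging the points shows that the only nonvertical contracted curve is $\Lambda$.

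(2) The class $\xi-\phi$ is nef over $D_k$ by Lemma \ref{lem:points}, since $3(2i-1+\e)\geq2i+1+\e$. So null subvarieties are swept out by null subvarieties lying over rulings. On a ruling, $E$ modulo torsion is $\OO(1)^2$, except on finitely many rulings where it is $\OO(1)\oplus\OO$.

(3) The restricted sheaf is $I_x(1,1)\oplus I_{x'}(1,1)$. It is globally generated and contracts only four curves.
\end{proof}

\begin{lemma}\label{lem:divisors}
All null subvarieties of $\sW_1$ and $\sW_2$ have dimension at most two.
\end{lemma}
\begin{proof}
In both cases $\xi^4=4-2\e>0$. Suppose $\Delta$ is a null divisor.

\emph{Case 1: $\sW_1$ and $\e=0$.} By Lemma \ref{lem:even} we can add a very general marked fiber and remain nef, so $\Delta$ misses its lift. Hence $\Delta\equiv\beta h+cu-\sum\mu_iG_{L_i}$ comes from an irreducible surface in $\PP^2\times\PP^1$, and
\[
\xi^3\cdot\Delta=6\beta+4c-5\mu,\qquad \mu=\textstyle\sum\mu_i.
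\]
Conics in the level sets of $u$ give $\mu\leq2\beta$. If equality holds with $\beta>0$, the surface is swept out by the lines joining two of the three marked points, and $(\beta,c)=(1,2)$.

Over a general line of $\PP^2$ there is a $(1,1)$-curve meeting all three marked curves. These curves cover $\PP^2\times\PP^1$, since no $(1,1)$-divisor contains the three marked curves. So $\mu\leq\beta+c$. Together these bounds give $6\beta+4c>5\mu$, a contradiction.

\emph{Case 2: $\sW_1$ and $\e=1$.} Both divisors in \eqref{eq:two} have degree $1$, so the specialization of $\Delta$ contains neither. Therefore $\xi^2\cdot\wt\Pi_1\cdot\Delta=0$, and likewise for $\Pi_2$. By Lemma \ref{lem:plane}, $\Delta\cap\wt\Pi_i\subset R_{C_i}$. So $\Delta=\wt S$ for a surface $S\neq B$ with $S\cap\Pi_i\subset C_i$. Then $S$ misses the line $\Pi_1\cap\Pi_2$, which is absurd.

\emph{Case 3: $\sW_2$.} Degenerate to $\sW_1\cup\sV_1$. By the previous cases and the matching principle, the limit of $\Delta$ misses the first piece. Hence $\Delta=\wt S$ with $S\equiv\beta h$. Also $S$ contains no horizontal marked curve, since any one of them can be sent into the first piece. The multiplicities $\mu_f$ along the at most six general fibers have sum at most $3\beta$. Thus $\xi^3\cdot\Delta=(10+2\e)\beta-3\sum\mu_f>0$.
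\end{proof}

\begin{lemma}\label{lem:V1}
In $\sV_1$, consider the null subvarieties that miss $D_2$ if $\e=0$, or that miss $D_2\setminus D_1$ if $\e=1$. Their points over $D_1$ lie on countably many curves, defined over the algebraic closure of the field of the configuration.
\end{lemma}
\begin{proof}
Let $\Delta$ be the null subvariety swept out by an irreducible family of them. By Lemma \ref{lem:faces}(2), it suffices to show $\dim\Delta\leq2$. By Lemma \ref{lem:limit}, $\Delta$ meets the preimage of $D_2$, respectively $D_2\setminus D_1$, only in the finitely many curves of Lemma \ref{lem:faces}(2). So if $\dim\Delta\geq3$, then $\Delta=\wt S$ for a surface $S$ missing $D_2$, respectively $D_2\setminus D_1$. Such a surface contains no $1$-fiber. We have
\[
\xi^3\cdot H_2=10+2\e,\qquad\xi^3\cdot D_1=6+2\e,
\]
and $\xi^3\cdot G_C=3,8,18$ for a fiber, a line and a conic.

If $\e=0$, then $S\equiv\beta H_2$ is a cone. If it contains a horizontal marked line, it is a plane and $\xi^3\cdot\Delta=2$. Otherwise $\xi^3\cdot\Delta\geq10\beta-3\cdot2\beta>0$.

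If $\e=1$, then $S\equiv\beta H_2+cD_1$ with $c\geq0$, where $\beta>0$ is its degree in $\PP^3$. For the plane $\Pi$ of the conic, $\xi^3\cdot\wt\Pi=12+8-18>0$. Otherwise let $\mu$ be the multiplicity of $S$ along the conic. The residual curve in $S\cap\Pi$ has degree $\beta-2\mu$. So the multiplicities along the four $2$-fibers have sum at most $2(\beta-2\mu)$, and
\[
\xi^3\cdot\Delta\geq12\beta-6(\beta-2\mu)-18\mu\geq3\beta>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nosurfaces}
Let $\e=1$. Every null subvariety of $\sP_2$ is a curve. So is every null subvariety of $\sW_1$ that misses $B$.
\end{lemma}
\begin{proof}
In $\sW_1$, let $\Pi_3$ be the plane of the two fibers. Then \eqref{eq:three} holds away from $B$, and $\xi^3\cdot\wt\Pi_3=2$. In both cases the four divisors in \eqref{eq:three} have positive degree.

They contain no null surfaces of the kind considered, apart from the $R_C$. For the planes of conics this is Lemma \ref{lem:plane}. On $T_0$, the only relevant contracted curves are the lines through two blown-up points and, in $\sP_2$, the twisted cubic through all six. In $\sW_1$, a null surface in $\wt\Pi_3$ missing $B$ would lie over a plane curve of some degree $\delta$, and so would have degree at least $3\delta-2\delta>0$.

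A null divisor would meet $\wt\Pi_1$ or $T_0$ in such a surface, according as it does or does not dominate $X$. So suppose that $Z$ is a null surface. Its intersection with each of the four divisors consists of curves of $\xi$-degree zero.

\emph{Step 1: $Z$ is disjoint from $T_0$.} Otherwise it contains one of the lines or the twisted cubic above. It suffices to find a point where this curve meets some $\wt\Pi_j$ and which lies on no null curve of $\wt\Pi_j$. For $i\neq j$, the two points of $\wt C_i\cap T_0$ can be moved freely along $C_i$ without changing $(\wt\Pi_j,\xi)$.

A line joining points of different conics therefore meets the third plane in a very general point of the surface $T_0\cap\wt\Pi_j$, which is not null. A line joining two points of $C_i$ meets the plane of another conic in a very general point of the curve $T_0\cap\wt\Pi_i\cap\wt\Pi_j$, which has degree $2$. The third intersection of the twisted cubic with $\Pi_3$ moves, and lies neither on a marked curve nor on the special line of $C_3$. The other null curves of $\wt\Pi_3$ outside $R_{C_3}$ meet $T_0$ in a countable set. In every case we have found the required point.

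\emph{Step 2: a degree count.} Since $Z$ misses $T_0$, its image in $X$ is a surface. It meets each $G_C$ over only finitely many points of $C$, since otherwise it would meet $T_0$ or $B$. So $K=Z\cdot\wt\Pi_1$ satisfies $H\cdot K=H^2\cdot Z>0$, and $G_C\cdot K=0$ for $C\neq C_1$.

No component of $K$ is a ruling of any $R_C$, as these meet $T_0$. B\'ezout's theorem gives $G_{C_1}\cdot K\leq2H\cdot K$. Hence $\xi\cdot K=(3H-G_{C_1})\cdot K>0$, a contradiction.
\end{proof}

\subsection{Movement on the double locus}
We now show that null subvarieties of the first piece move over $D$ when the boundary points $b$ are held fixed.

\begin{lemma}\label{lem:moveeven}
Let $\e=0$. Fix a plane $D$, three general points $b\subset\PP(F|_D)$, and a curve $N\subset\PP(E|_D)$. The null subvarieties of a very general $\sP_2$ with boundary $b$ are disjoint from $N$.
\end{lemma}
\begin{proof}
Each surface in Lemma \ref{lem:P2even} maps isomorphically to a quadric. Its trace over $D$ lifts a smooth conic through two or three of the boundary points, with $du\neq0$ at those points. Let $\mathcal G$ be the group of automorphisms of $\PP^3\times\PP^1$ preserving $D$ and these two or three points.

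In the two-point case, the trace lies in the open $\mathcal G$-orbit, except for one point in the open orbit of each of the two exceptional planes. In the three-point case, $\mathcal G$ acts over $D$ through a two-dimensional torus. Every point of the trace then has a two-dimensional orbit, and each orbit meets the trace in a finite set. In both cases, the pairs $(g,z)$ with $z$ in the trace and $gz\in N$ form a set of dimension less than $\dim\mathcal G$. So a general translate misses $N$.
\end{proof}

In the odd case we do not list the null curves. Instead we vary the plane. By homogeneity, we may regard $D$ as generic over the field $K$ of the configuration, subject to passing through $p$ in the case of $\sW_1$.

\begin{lemma}\label{lem:moveodd}
Let $\e=1$. Suppose that either
\begin{enumerate}
\item $\Gamma$ is a null curve of $\sP_2$ that meets a marked conic $C$ and does not lie over its plane, or
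\item $\Gamma$ is a null curve of $\sW_1$ that misses $B$ and meets a marked fiber $C$.
\end{enumerate}
Then every point $z\in\Gamma$ over $D$ has transcendence degree at least two over $\Qb(D,b)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:nosurfaces}, $\Gamma$ is defined over $\overline K$ in case (1). We first prove the lemma assuming that $\Gamma$ is defined over $\overline K$.

In (1), let $\lambda$ be the line spanned by $C\cap D$. In (2), let $\lambda$ be a generic line in $D$ through $p$. In both cases $\Gamma$ misses $\lambda$. Let $K_0$ be the algebraic closure of the field generated by the other marked curves, by $\lambda$, and by the points of $\wt C$ over $D$.

The plane $D$ is generic in the pencil through $\lambda$, and $b$ is algebraic over $K_0(D)$. So if the conclusion fails, the closure $\Sigma\subset\PP(F)$ of $z$ over $K_0$ has dimension at most two. The point $z$ is generic on $\Gamma$ over $K_0K$, so $\Gamma\subset\Sigma$.

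Now $\wt C$ is generic over $K_0$ among the marked curves through its boundary points. Its normal bundle twisted down by these points is globally generated. Away from them, it therefore avoids every subset of codimension two defined over $K_0$. If $\Sigma=\Gamma$, this contradicts the assumption that $\Gamma$ meets $C$.

So $\Sigma$ is a surface and $\wt C$ is disjoint from $\Gamma$ in $\PP(F)$. Then $\Gamma$ is null for the configuration with $C$ deleted, which is defined over $K_0$. Its conjugates over $K_0$ sweep out $\Sigma$. Thus $\Sigma$ is null for the smaller configuration, and hence for the full one. In (2), the proof of Lemma \ref{lem:faces}(1) shows that the smaller configuration is ample over $B$, so $\Sigma$ misses $B$ by Lemma \ref{lem:limit}. This contradicts Lemma \ref{lem:nosurfaces}.

It remains to see that $\Gamma$ is defined over $\overline K$ in (2). Otherwise its conjugates sweep out a null surface $Z$. By Lemmas \ref{lem:limit} and \ref{lem:faces}, $Z$ meets the preimage of $B$ only in $\Lambda$, which is disjoint from $T_0$.

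Suppose $Z\subset\wt\Pi_3$. Here $\xi$ comes from $\PP(\OO(H+h)\oplus\OO(H))$ over $\Pi_3\cong\FF_1$, blown up at four very general points. Before the blowup, the tautological class is globally generated of degree $6$ and sectional genus $1$, and contracts only $\Lambda$. The proof of Lemma \ref{lem:plane} shows that there is no null surface. So $Z\not\subset\wt\Pi_3$.

We have $\xi+B\equiv T_0+\sum\wt\Pi_i$ and $\xi\cdot B\cdot Z=0$. So Step 1 of Lemma \ref{lem:nosurfaces} applies, and $Z$ misses $T_0$. As in Step 2, the curve $Z\cap\wt\Pi_1$ is nonempty and misses $G_{C_2}$.

Contract $T_0$ in $\PP(F|_{\Pi_1})$ to obtain $\PP^3$, in which $\wt C_1$ is the base curve of a pencil of quadrics. Let $x,x'$ be the points on the two marked fibers. A component of $Z\cap\wt\Pi_1$ has degree zero on both $2H-G_{C_1}$ and $H-G_x-G_{x'}$: these sum to $\xi$ on it, and both are nonnegative, since the line $xx'$ has $\xi$-degree $1$. So it lies in one quadric of the pencil. That quadric contains at most one of $x,x'$, so the component is a secant line of $\wt C_1$ through $x$ or $x'$.

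There are finitely many such secants, and they are independent of $\wt C_2$. The same holds with the conics exchanged, and each secant over $\Pi_2$ projects to a general line through the corresponding point. Thus the two sets of secants are disjoint. But a component of $Z\cap\wt\Pi_1$ meets $\wt\Pi_2$, at a point which must lie on $Z\cap\wt\Pi_2$. This is a contradiction.
\end{proof}

Two kinds of null curves in $\sP_2$ escape Lemma \ref{lem:moveodd}. The next lemma handles them.

\begin{lemma}\label{lem:q}
Let $\e=1$, and let $x_1,\dots,x_4\in B$ lie on four of the fibers of $\sW_2$. A very general point $q$ of either of the following curves lies on no null subvariety:
\begin{enumerate}
\item the curve in $T_0$ over the line $x_1x_2$;
\item the fiber of $\PP(F)$ over the point $x_1x_2\cap x_3x_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to show that $\xi-G_q$ is nef. Degenerate to $\sW_1\cup\sV_1$, and let $q$ vary in a section. For (1), send $x_1,x_2$ to the first piece and apply Lemma \ref{lem:odd}. For (2), send $x_1,x_3$ there. The limits of the two lines then meet at a very general point of $B$ in the first piece. So we may take the limit of $q$ to be very general in $\PP(F|_B)$. Such a point specializes to the one in Lemma \ref{lem:odd}.
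\end{proof}

\section{Ample configurations}\label{sec:ample}

\subsection{Rods}

\begin{lemma}\label{lem:rod}
For $i\geq2$, every null subvariety of $\sV_i$ meets $D_1\cup D_2$.
\end{lemma}
\begin{proof}
First consider $\sV_{i-1}$. Its null subvarieties over $D_1\cup D_2$ are curves of positive $(D_1+D_2)$-degree. By Lemma \ref{lem:limit}, a family of null subvarieties missing $D_1\cup D_2$ therefore sweeps out a variety whose closure also misses it. Complete subvarieties of $\PP^3\setminus pp'$ have dimension at most one. So all these null subvarieties lie over countably many curves in $V$.

Now suppose $Z$ is null in $\sV_i$ and misses $D_1\cup D_2$. It dominates $\PP^1$, since a slice minus these divisors is affine. So its limit in $\sV_{i-1}\cup\sU$ has components in both pieces. By Lemmas \ref{lem:limit} and \ref{lem:faces}, the limit misses $D_1\cup D_2$ and the two corresponding faces of $U$.

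A component in $\sU$ therefore lies over a line transverse to $D$. Being null, it meets one of the four marked lines parallel to $D$. These project to very general rulings of $D$, chosen independently of $\sV_{i-1}$. They avoid the countable set cut on $D$ by the curves above, contradicting the matching principle.
\end{proof}

\begin{lemma}\label{lem:shortrod}
Let $\e=0$, and let $L_4,L_5$ be the horizontal lines of $\sV_1$.
\begin{enumerate}
\item A null subvariety missing $D_1\cup D_2$ is a curve, and does not lie over the plane of two marked $2$-fibers.
\item The class $\xi'=\xi-\phi+G_{L_4}+G_{L_5}$ is nef on $Y$. No connected curve of $\xi'$-degree zero meets both $G_{L_4}$ and $G_{L_5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The image is a curve of some degree $\delta$ in $\PP^3\setminus pp'$. The surface over it has degree $6\delta-\sum\mu_C$, where $\mu_C$ is its intersection multiplicity with $C$. Each horizontal line contributes at most $\delta$. Each triple of concurrent fibers contributes at most $2\delta$, with equality only in the plane of two of them. Two such planes, one from each triple, meet in a line missing $L_4$. So the surface is not null.

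On the plane of two $2$-fibers, away from $p'$, the sheaf $E$ modulo torsion is $\OO(2)^2$ modified at five general points. On the conic through these points it gives $\OO(2)\oplus\OO(1)$. A null curve not over the conic has constant $u$. It then passes through at most one marked point, and so has positive degree.

(2) The class $\xi'$ comes from the sheaf $E'\subset\OO(H_1+H_2)^2$ defined by the six fibers. Choose coordinates $a_i$ and $b_j$ on the two planes so that the fibers lie over the coordinate points, with markings $u=u_i$ and $u=v_j$. The $j$th $2$-fiber projects to a line $\sum_ic_{ij}a_i=0$, with all $c_{ij}\neq0$. Then
\[
\sigma_j=b_j\sum_i\frac{c_{ij}}{v_j-u_i}\,a_i(u-u_i)
\]
is a section of $E'$. All minors of the matrix $(c_{ij}/(v_j-u_i))$ are nonzero for general $v_j$, as one sees by letting the $v_j$ approach distinct $u_i$.

Off the marked fibers, the $\sigma_j$ therefore generate $E'$ where $b_1b_2b_3\neq0$, and also at the general point of each curve $\{a_i=b_j=0\}$. By symmetry, $E'$ is generated where $a_1a_2a_3\neq0$. So the base locus lies over the marked fibers and a finite set, and $\xi'$ is ample on it. A line bundle that is ample on its base locus is semiample, by the Zariski--Fujita theorem \cite[Remark 2.1.32]{PAG}.

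Let $\psi$ be the resulting morphism on $\PP(E')$. It is finite over a general slice. So its image has dimension at least three, and it contracts no divisor to a point. Hence $\psi^{-1}(\psi(\wt L_4))$ has codimension at least two, and the general curve $\wt L_5$ avoids it.
\end{proof}

\subsection{Layers}

\begin{proposition}\label{prop:layer}
For $j\geq2$, every null subvariety of $\sW_j$ meets $B$.
\end{proposition}
\begin{proof}
Suppose $Z$ is null and misses $B$. Let $Z_0$ be its limit in $\sW_{j-1}\cup\sV_{j-1}$. By Lemma \ref{lem:faces}, the null subvarieties over $B\cup D_2$ are disjoint curves meeting $D$. The matching principle shows that $Z_0$ is not one of them. Only $\Lambda$ has negative degree on $B\cup D_2$. So by Lemma \ref{lem:limit}, the part of $Z_0$ over $B\cup D_2$ is empty or equal to $\Lambda$.

\emph{Case 1: $j=2$ and $\e=1$.} If $Z$ met no marked fiber, it would be null for the twist of $\sP_2$ by $H$, which is ample. So $Z$ meets a fiber $f$. Choose the degeneration to send $f$ to $\sW_1$.

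By the matching principle and Lemma \ref{lem:V1}, the points of $Z_0$ over $D$ lie on countably many curves determined by $\sV_1$. The two pieces are independent over $\Qb(D,b)$. Hence any such point which is algebraic over $K(D)$, where $K$ is the field of $\sW_1$, has transcendence degree at most one over $\Qb(D,b)$.

The point of $\Lambda$ over $D$ has transcendence degree two, since the two marked fibers are independent of $b$. Thus $Z_0$ misses $B$. It has a component in $\sW_1$ meeting $f$, which is a curve by Lemma \ref{lem:nosurfaces}. This curve meets $D$, because $W\setminus(B\cup D)$ is affine. It is defined over $\overline K$ by the proof of Lemma \ref{lem:moveodd}, and that lemma gives a contradiction.

\emph{Case 2: $j=2$ and $\e=0$.} A component of $Z_0$ in $\sW_1$ misses $B$, so it is null for $\sP_2$ and meets $D$. Lemmas \ref{lem:V1} and \ref{lem:moveeven} show that it cannot be matched. So $Z_0$ lies in $\sV_1$ and misses $D_1\cup D_2$. By Lemma \ref{lem:shortrod}(1), $Z$ is a curve.

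Put $\delta=H\cdot Z$, and order the five horizontal lines so that the numbers $m_i=G_{L_i}\cdot Z$ satisfy $m_1\geq\dots\geq m_5$. Choose the degeneration so that $L_1,L_2,L_3$ give the $2$-fibers of $\sV_1$. No component of $Z_0$ lies over the plane of the first two. Intersecting with this plane and using upper semicontinuity of multiplicities gives $m_1+m_2\leq\delta$.

Take the limit cycle of $Z$ on the blowup $Y$ of $\sV_1$. Its $\xi'$-degree is
\[
m_4+m_5-\delta\leq m_1+m_2-\delta\leq0.
\]
Since $\xi'$ is nef, this degree is zero and $m_4=m_5=\delta/2>0$. This contradicts Lemma \ref{lem:shortrod}(2).

\emph{Case 3: $j\geq3$.} By induction, $Z_0$ has no component in $\sW_{j-1}$. So it lies in $\sV_{j-1}$ and misses $D_1\cup D_2$, contradicting Lemma \ref{lem:rod}.
\end{proof}

\subsection{Projective space}

\begin{theorem}\label{thm:ampleconfig}
The configuration $\sP_a$ is ample for every $a\geq3$.
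\end{theorem}
\begin{proof}
Suppose $Z$ is null, and let $Z_0$ be its limit in $\sP_{a-1}\cup\sW_{a-1}$. If $Z_0$ misses $D$, it lies in the second piece, since $\PP^3\setminus D$ is affine. This contradicts Proposition \ref{prop:layer}. So some point $z$ over $D$ lies on null subvarieties of both pieces. For $a\geq4$ this is impossible by induction.

Let $a=3$. By Lemmas \ref{lem:faces} and \ref{lem:divisors}, $z$ lies on one of countably many curves determined by $\sW_2$. If $\e=0$, this contradicts Lemma \ref{lem:moveeven}.

If $\e=1$, then $z$ lies on one of the countably many null curves $\Gamma$ of $\sP_2$. By independence of the pieces, $z$ has transcendence degree at most one over $\Qb(D,b)$. The curve $\Gamma$ meets some marked conic, since $F$ is ample. By Lemma \ref{lem:moveodd}, it lies over the plane of every conic that it meets.

If it meets only one, it is the special line of Lemma \ref{lem:plane}. As the marking varies with $b$ fixed, $z$ sweeps out the first curve of Lemma \ref{lem:q}. If it meets two, it is the trivial quotient of $\OO(1)\oplus\OO$ over the intersection of their planes. It is determined by the four marked points on this line, which vary freely with $b$ fixed. So $z$ sweeps out the second curve of Lemma \ref{lem:q}. In either case $z$ lies on no null subvariety of $\sW_2$, a contradiction.
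\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:instanton}]
Necessity follows from \eqref{FL} and Proposition \ref{prop:obstruction}. If $N$ is a null correlation bundle, then $N(1)$ is globally generated. So $N(2)$ is ample, with Chern classes $(4,5)$.

For the other pairs, write $c_1=2a+\e$ with $a\geq3$, and $c_2=a(a+\e)+n$. The conditions say exactly that $0<n\leq n_a$, with $n$ even if $\e=1$. Delete curves from $\sP_a$ until the total degree is $n$. The resulting sheaf is ample by Theorem \ref{thm:ampleconfig}. By Proposition \ref{prop:smoothing} and openness of ampleness, it deforms to an ample stable bundle. When $\e=0$, this bundle is $E(a)$ for an instanton $E$ of charge $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
A nef bundle with $c_1=0$ is trivial, and every nef bundle satisfies the weak form of \eqref{FL}. A nef stable bundle with classes $(3,4)$ would have an ample twist with classes $(5,8)$. This proves necessity.

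If $c_2=c_1^2/2$, pull back $N(1)$ by a finite map $f:\PP^3\to\PP^3$ with $f^*\OO(1)=\OO(c_1/2)$. The result is globally generated. It is stable because $f_*\OO$ is a sum of line bundles of nonpositive degree, so that $H^0(f^*N)=0$. All remaining pairs have $c_1\geq4$. For these, apply Theorem \ref{thm:nefconfig} and take a very general deformation in Proposition \ref{prop:smoothing}.
\end{proof}

\end{document}
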